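# Increasing inertia accelerates the voter model according to a universal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the voter model with increasing inertia, a spin becomes less likely to flip the longer it has kept its state. Simulations and mean-field arguments indicate that this speeds up ordering. We prove that it does, and we determine the consensus time. Let $\mu$ be the growth rate of the inertia and $\theta$ the mean hitting time of a random walk on the network. For $\mu$ between the inverse hitting time and, up to logarithms, the inverse mixing time, the mean consensus time is asymptotically $\ln(\mu\theta)/(4\mu)$. This holds on vertex-transitive networks, including periodic lattices of every dimension $d\ge2$, and on regular expanders. We also obtain the limiting distribution. The proof rests on a weighted magnetization whose drift is known exactly on every network. For slightly larger $\mu$, inertia can instead make consensus exponentially slow.

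---

A spin system without any preference for the majority can order only through fluctuations. The voter model is the standard example. Its consensus time grows as $N\ln N$ on two-dimensional lattices of $N$ sites and as $N$ in higher dimensions [1]. On well-mixing networks it is set by the meeting time of two random walks [2,3].

Stark, Tessone and Schweitzer [4] observed that this time can drop sharply if voters become more reluctant to change with the time spent in their state. They found the effect in simulations on several topologies. They explained it on the fully connected network by deterministic rate equations, in terms of an escape from a saddle point followed by an approach to an absorbing state. Later mean-field work determined this final approach for many aging profiles [5,6]. On lattices, related forms of memory produce curvature-driven coarsening, which has been studied by simulations and closure approximations [7]. Rigorous results exist for other perturbations of the voter model, including the latent voter and $q$-voter models [8]. To our knowledge, however, the acceleration reported in [4] has not been proved on any network, and there is no formula for its size beyond mean field.

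In this Letter we prove such a formula. It describes the regime of small inertia slopes, where fluctuations and drift both matter and the deterministic theory of [4] overestimates the consensus time. The network enters through a single number, and the saturation value of the inertia does not enter at all. We use neither a closure approximation nor numerical input.

Consider a connected network of $N$ voters, all with the same number of neighbors. Voter $i$ has a state $\sigma_i=\pm1$ and a persistence time $\tau_i\in\{0,1,\dots\}$. Each voter is updated at rate one and then consults a uniformly chosen neighbor. If the two disagree, the voter flips with probability $p_{\tau_i}$, where

$$p_\tau=1-\min(\mu\tau,\nu_s),\qquad 0<\nu_s<1 \text{ fixed}. \tag{1}$$

A flip resets $\tau_i$ to zero, and every other update increases it by one. This is the process behind the rate equations of [4,5]. Persistence times can be capped at $\lceil\nu_s/\mu\rceil+1$, so it is a finite Markov chain. Let $T$ be the first time at which all voters agree. The *random start* consists of independent fair spins with all $\tau_i=0$.

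Let $P$ be the transition matrix of the simple random walk on the network, and $P_t=e^{t(P-I)}$. The mixing time $s$ is the first $t$ with $P_t(i,j)\ge1/(2N)$ for all $i,j$. Let $\theta_i$ be the mean time this walk needs to hit $i$ from a uniform starting point, and let $\theta$ be the average of the $\theta_i$. We consider sequences of networks for which $\max_i\theta_i/\min_i\theta_i$ stays bounded. All vertex-transitive networks and all regular expanders qualify.

**Theorem 1.** *Put $\Lambda=\mu\theta$, and suppose that*

$$\Lambda\to\infty,\qquad \mu s\,(\ln\Lambda)^2\to0. \tag{2}$$

*(a) From the random start, $4\mu T-\ln\Lambda$ is bounded in probability, and*

$$\mathbb E\,T=(1+o(1))\,\frac{\ln\Lambda}{4\mu}. \tag{3}$$

*(b) The right side of (3) is an upper bound on $\mathbb E\,T$, uniformly over all initial states and persistence times.*

*(c) Suppose also that $\sum_i|\theta_i-\theta|=o(N^2)$, as on vertex-transitive networks. Then, from the random start,*

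$$4\mu T-\ln(2\Lambda)\ \Longrightarrow\ -\ln\mathcal N^2, \tag{4}$$

*where $\mathcal N$ is a standard Gaussian variable.*

Without inertia the mean consensus time is at least of order $\theta$; see the remark after Eq. (12). Inertia therefore accelerates ordering by a diverging factor of order at least $\Lambda/\ln\Lambda$. Slopes satisfying (2) exist whenever $s=o(\theta)$. Taking $1/\mu$ slightly larger than $s\ln^2(\theta/s)$ brings the consensus time down to $s\ln^3(\theta/s)$, up to a factor that diverges as slowly as we wish. Standard random-walk estimates [9] give the following values, where $G_d$ is the expected number of visits to the origin on $\mathbb Z^d$.

| Network | $\theta\sim$ | Order of $s$ | Time attained with inertia |
|---|---|---|---|
| Periodic lattice, $d=2$ | $N\ln N/\pi$ | $N$ | $N(\ln\ln N)^3$ |
| Periodic lattice, $d\ge3$ | $G_dN$ | $N^{2/d}$ | $N^{2/d}\ln^3N$ |
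| Random $k$-regular, $k\ge3$ | $N(k-1)/(k-2)$ | $\ln N$ | $\ln^4N$ |
| Fully connected | $N$ | $1$ | $\ln^3N$ |

Part (c) applies in all four cases. For random regular networks, its hypothesis follows from the spectral gap and the locally tree-like structure.

The second condition in (2) cannot be relaxed by more than logarithms if (b) is to hold. Join two cliques of $N/2$ voters so that every voter has a fraction $\phi$ of its neighbors in the other clique. With circulant connections this network is vertex-transitive. For small $\phi$ it has $\theta\asymp N$ and $s\asymp1/\phi$.

**Theorem 2.** *There are $c,C>0$, depending only on $\nu_s$, with the following property. If $C\phi\le\mu\le c$ and the two cliques start in opposite states, then $\mathbb P(T\le e^{c\mu N}/\mu)\le Ce^{-c\mu N}$.*

For $\phi\asymp N^{-1/2}$, for example, inertia accelerates consensus when $1/N\ll\mu\ll\phi/\ln^2N$, but can delay it to a time $e^{c\sqrt N}$ once $\mu\ge C\phi$. Trapping by communities has been seen numerically in a voter model with an intermediate state [10].

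We now turn to the proofs. Write $\mathcal L$ for the generator and $\langle\cdot\rangle$ for the average over voters. Let $M=\langle\sigma\rangle$ be the magnetization and $u=(1-M)/2$ the density of minus voters. Constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $\nu_s$ and on the bound for $\max_i\theta_i/\min_i\theta_i$.

For fixed heterogeneous flip rates, a conservation law is recovered by weighting each voter with its inverse rate [11]. Our starting point is an exact counterpart for evolving rates. Put $p_{-1}=1+\mu$ and

$$h_\tau=\frac2{p_{\tau-1}}-\frac1{1+\mu},\qquad g_\tau=h_{\tau+1}-h_\tau,\qquad y_i=\sigma_ih_{\tau_i},\qquad r_i=\sigma_ig_{\tau_i}. \tag{5}$$

Then $1/(1+\mu)=h_0\le h_\tau\le C$ and $0\le g_\tau\le C\mu$. Most importantly, $p_\tau(h_{\tau+1}+h_0)=2$. If $f_i$ is the fraction of neighbors that disagree with $i$, then

$$\mathcal Ly_i=\sigma_i\big[g_{\tau_i}-p_{\tau_i}f_i\,(h_{\tau_i+1}+h_0)\big]=r_i-2\sigma_if_i=r_i+((P-I)\sigma)_i. \tag{6}$$

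The weighted magnetization $W=\langle y\rangle$ thus satisfies $\mathcal LW=\langle r\rangle$ on every network.

This drift is almost linear in $W$. For $\mu\tau\le\nu_s$ we have $g_\tau=2\mu/(p_\tau p_{\tau-1})\ge\mu$. Setting $\psi_\tau=g_\tau-2\mu h_\tau$, we find

$$\psi_0=0,\qquad \psi_{\tau+1}-\psi_\tau=\frac{2\mu^2(\tau+1)}{p_{\tau+1}}\,g_\tau\quad\text{if }\mu(\tau+1)\le\nu_s. \tag{7}$$

The leading growth rate $2\mu$ agrees with a first-order expansion of the macroscopic equations of [4].

The dynamics is also monotone. Order the local states by the value of $\sigma(\tau+\tfrac12)$. Realize an update of $i$ by a neighbor $j$ and a uniform random number, with a flip if $\sigma_j\ne\sigma_i$ and that number is at most $p_{\tau_i}$. Since $p_\tau$ is nonincreasing, the new local state is a nondecreasing function of the old one and of $\sigma_j$. This has two consequences.

First, raising the flip probabilities of the plus voters alone gives a process that can be coupled to stay below the original one. Second, we can use Harris's theorem [12]: a monotone Markov chain on a finite partially ordered set, whose jumps connect comparable states, preserves positive correlations. Hence, for a product initial distribution, increasing functions of the configuration at time $t$ have nonnegative covariance.

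To handle the geometry, let $\Pi$ be the matrix with entries $1/N$ and define

$$\mathcal G=2s\,\Pi+\int_0^\infty(P_t-\Pi)\,dt. \tag{8}$$

The definition of $s$ gives $s\ge1/4$ and $P_t\ge(1-2^{-\lfloor t/s\rfloor})\Pi$ entrywise. Thus $\mathcal G$ has nonnegative entries and row sums $2s$. It is symmetric and positive semidefinite, and $\mathcal G(I-P)=I-\Pi$. The standard formula for hitting times [9] reads $N\mathcal G(i,i)=\theta_i+2s$. In particular $\theta\le2sN$, so (2) implies $\mu s\to0$, $s=o(\theta)$ and $\Lambda=o(N)$. From (6),

$$\mathcal L(\mathcal Gy)_i=M-\sigma_i+(\mathcal Gr)_i. \tag{9}$$

Equation (9) shows that voters remain young as long as both states are common.

**Lemma 1.** *Let $0<\delta<1$ and $\mu s\le c\delta$. Let $\zeta$ be a stopping time before which $u\ge\delta$. Then*

$$\mathbb P\big(t<\zeta,\ \sigma_i(t)=+1,\ \tau_i(t)\ge\tau_i(0)+k\big)\le Ce^{-c\delta k/s}.$$

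*For $t\ge k$, the same bound holds without the term $\tau_i(0)$. The symmetric statement holds for minus voters.*

*Proof.* The variable $(\mathcal Gy)_i$ is bounded in modulus by $Cs$. Before $\zeta$, while $\sigma_i=+1$, its drift (9) is at most $-2\delta+C\mu s\le-\delta$. Whatever the past, the expected time until $i$ flips or $\zeta$ occurs is therefore at most $Cs/\delta$. By repeated use of Markov's inequality, $i$ stays plus throughout a given interval of length $k/2$ ending before $\zeta$ with probability at most $Ce^{-c\delta k/s}$.

Both events in the lemma require either this to happen on $[t-k/2,t]$, or at least $k$ updates of $i$ in $[(t-k/2)\vee0,\,t]$. The latter has probability at most $e^{-ck}$. ∎

The same kernel determines the noise. Let $\Gamma_i\le C$ be the sum, over the possible jumps of $y_i$, of rate times squared size. The martingale part of $W$ has predictable quadratic variation $\int\Gamma\,dt$, where $\Gamma=N^{-2}\sum_i\Gamma_i$. Put $\tilde\Gamma=N^{-2}\sum_i(\theta_i+2s)\Gamma_i$, so that $\tilde\Gamma\asymp\theta\Gamma$. The quadratic form $Q=\langle y\,\mathcal Gy\rangle$ lies in $[0,Cs]$, and (9) gives

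$$\mathcal LQ=\tilde\Gamma-2\big(\langle|y|\rangle-WM\big)+O(\mu s). \tag{10}$$

Taking expectations yields $\mathbb E\int_0^t\tilde\Gamma\le C(s+t)$, and hence $\mathbb E\int_0^t|\mathcal LQ|\le C(s+t)$. The martingale part of $Q$ therefore has variance

$$\mathbb E\int_0^t\big(\mathcal L(Q^2)-2Q\mathcal LQ\big)\le Cs(s+t).$$

By Doob's inequality we obtain, for every initial configuration,

$$\Big\|\sup_{t'\le t}\Big|\int_0^{t'}\big[\tilde\Gamma-2(\langle|y|\rangle-WM)\big]\Big|\,\Big\|_2\le C\big(\sqrt{s(s+t)}+\mu st\big), \tag{11}$$

$$\mathbb E\int_0^t\Gamma\le C\,(s+t)/\theta. \tag{12}$$

Here $\|\cdot\|_2$ is the root mean square. For $\mu=0$ we have $W=M$, and (12) gives $\mathbb EM_t^2\le1/N+C(s+t)/\theta$ from the random start. This is the lower bound $\mathbb E\,T\ge c\theta$ used above.

Following the picture of [4], we split $T$ into the escape from the disordered state and the final approach to consensus. Fix $0<\delta<1/4$. Let $\zeta$ be the first time at which $|W|\ge1-\delta$, and put $t_0=\ln\Lambda/(4\mu)$. Since $W\ge h_0-Cu$, and symmetrically, both states have density at least $c\delta$ before $\zeta$. In particular $\zeta\le T$.

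**Lemma 2.** *Assume (2). The variable $\mu(\zeta-t_0)$ is bounded above in probability, uniformly over initial configurations. From the random start it is also bounded below in probability. Under the hypothesis of Theorem 1(c), it converges in distribution to $\frac12\ln\big(\sqrt2(1-\delta)/|\mathcal N|\big)$.*

*Proof.* In this proof constants may depend on $\delta$. Choose an integer $A\asymp s\ln\Lambda$ such that the bounds of Lemma 1 with $k=A$, summed over both signs, are at most $\Lambda^{-5}$. Put $\varepsilon=\mu A$. Condition (2) says that $\varepsilon\ln\Lambda\to0$.

Call a configuration *young* if at most a fraction $\Lambda^{-4}$ of the voters have $\tau_i\ge A$. From any start, with probability at least $1-1/\Lambda$, either $\zeta\le A$ or the configuration at time $A$ is young. Since $\mu A\to0$, it suffices to consider the random start and an arbitrary sequence of deterministic young starts. Both are product distributions.

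Let $v_t$ be the fraction of voters with $\tau_i\ge2A$. Lemma 1 gives $\mathbb E[v_t;\,t<\zeta]\le2\Lambda^{-4}$ for all $t$. Moreover,

$$\mathcal LW=2\mu W+\Psi+O(\mu v_t),\qquad \Psi=\langle\sigma\,\psi_{\tau\wedge2A}\rangle. \tag{13}$$

*Step 1: the nonlinear term is negligible.* The term $\Psi$ is $O(\varepsilon\mu)$. This bound alone is insufficient, because $W$ is initially very small. By (7), however, both $\Psi$ and $C\varepsilon\mu W-\Psi$ are increasing functions of the configuration. Their covariance is nonnegative by Harris's theorem, so Cauchy–Schwarz gives

$$\operatorname{Var}\Psi_t\le(C\varepsilon\mu)^2\operatorname{Var}W_t. \tag{14}$$

This type of covariance comparison goes back to Newman [13].

Let $m_t$ solve $\dot m=2\mu m+\mathbb E\Psi_t$ with $m_0=\mathbb EW_0$. For the random start, $m\equiv0$ by symmetry. Let $t_*$ be the smaller of $4t_0$ and the first time at which $|m_t|\ge1/4$. Write

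$$U_t:=e^{-2\mu(t\wedge\zeta)}(W-m)_{t\wedge\zeta}=U_0+Z_t+E_t.$$

Here $Z_t$ is the integral of $e^{-2\mu t'}$ against the martingale part of $W$ up to time $t\wedge\zeta$. The term $E_t$ is the integral of $e^{-2\mu t'}(\Psi-\mathbb E\Psi+O(\mu v))$ up to the same time. We have $\|U_0\|_2\le N^{-1/2}=o(\Lambda^{-1/2})$. Applying (12) on consecutive intervals of length $1/\mu$ gives $\|Z_t\|_2\le C\Lambda^{-1/2}$.

For $t\le t_*$ we have $|W_t-m_t|\le Ce^{2\mu t}|U_t|$. This is clear if $t\le\zeta$. Otherwise it holds because $|W_\zeta-m_\zeta|\ge1/2$, while $W_t-m_t$ is bounded. With (14) it follows that

$$\Big\|\sup_{t'\le t}|E_{t'}|\Big\|_2\le C\varepsilon\mu\int_0^t\|U_{t'}\|_2\,dt'+C\Lambda^{-2}.$$

Since $\varepsilon\mu t_*\to0$, Gronwall's inequality gives $\|U_t\|_2\le C\Lambda^{-1/2}$, and then

$$\Big\|\sup_{t\le t_*}|U_t-Z_t|\Big\|_2=o(\Lambda^{-1/2}). \tag{15}$$

*Step 2: the limit of the noise.* Put $X^N_x=\sqrt\Lambda\,Z_{x/\mu}$ for $x\le\mu\zeta$. Continue it beyond $\mu\zeta$ by an independent continuous Gaussian martingale with variance rate $2e^{-4x}$. The jumps of $X^N$ are $O(\sqrt\Lambda/N)=o(1)$. Before $\mu\zeta$, its predictable quadratic variation has density $e^{-4x}\theta\Gamma$.

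Recall that $\theta\Gamma\asymp\tilde\Gamma$. By (11), in integrals over bounded ranges of $x$ we may replace $\tilde\Gamma$ by $2(\langle|y|\rangle-WM)$, with an error tending to zero in probability. Before $\zeta$, this last quantity lies in $[\delta,C]$.

We use the following standard fact [14]. Martingales started at zero with uniformly vanishing jumps, whose predictable quadratic variations are tight with continuous limits, are themselves tight. Every joint limit is a continuous local martingale with the limiting quadratic variation. Thus every subsequence has a further subsequence along which $X^N$ converges to a continuous martingale $X$, whose quadratic variation has density between $ce^{-4x}$ and $Ce^{-4x}$. By (12) and Doob's inequality,

$$\mathbb E\sup_{x'\ge x}(X^N_{x'}-X^N_x)^2\le Ce^{-4x},$$

so also $X^N_\infty\Rightarrow X_\infty$.

The law of $X_\infty$ has no atoms. Given the past $\mathcal F_x$, the increment $X_\infty-X_x$ has mean zero and variance at least $ce^{-4x}$. By Burkholder's inequality its fourth moment is at most $Ce^{-8x}$. Applying $\mathbb P(Y\ne0)\ge(\mathbb EY^2)^2/\mathbb EY^4$ conditionally to $Y=X_\infty-a$ gives $\mathbb P(X_\infty=a\mid\mathcal F_x)\le1-c$ for every real $a$. As $x\to\infty$, this conditional probability tends to the indicator of $\{X_\infty=a\}$. That event must therefore have probability zero.

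*Step 3: the random start.* Here $t_*=4t_0$, and $W_t=e^{2\mu(t-t_0)}\sqrt\Lambda\,U_t$ for $t\le\zeta$. By (15), $\sup_{t\le t_*}\sqrt\Lambda|U_t|$ is bounded in probability, so $\mu(\zeta-t_0)$ is bounded below in probability. It is bounded above in probability because $X_\infty$ has no atom at zero. As $|W_\zeta|=1-\delta+O(1/N)$, we obtain

$$2\mu(\zeta-t_0)=\ln(1-\delta)-\ln|X^N_\infty|+o_{\mathbb P}(1). \tag{16}$$

Under the hypothesis of (c), $\tilde\Gamma=(1+o(1))\theta\Gamma+o(1)$. On bounded ranges of $x=\mu t$, $W$ tends to zero in probability, and $\langle|y|\rangle$ tends to one by the bound on $v_t$. The limiting quadratic variation therefore has density $2e^{-4x}$. Hence $X_\infty$ is a centered Gaussian variable of variance $1/2$, and (16) gives the stated limit.

*Step 4: a young start.* Put $t_1=\min(t_0,t_*)$. We claim that

$$\lim_{\eta\to0}\ \limsup_{N}\ \mathbb P(\zeta>t_1,\ |W_{t_1}|\le\eta)=0.$$

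On $\{\zeta>t_1\}$ we have $W_{t_1}=m_{t_1}+\rho\sqrt\Lambda\,U_{t_1}$, where $\rho=e^{2\mu(t_1-t_0)}\le1$. Pass to a subsequence along which $\rho$, $m_{t_1}$ and $X^N$ converge. If $\rho\to0$, then $|m_{t_1}|\ge1/4$ and the second term vanishes in probability. Otherwise $\mu t_1\to\infty$, and the claim follows from (15) and the absence of atoms.

After $t_1$ the crude bound $|\Psi|\le C\varepsilon\mu$ suffices. Together with (12) and (13), it gives $W_t=e^{2\mu(t-t_1)}W_{t_1}+o_{\mathbb P}(1)$, uniformly for $t\le\zeta$ with $\mu(t-t_1)$ bounded. So if $|W_{t_1}|>\eta$, then $\zeta\le t_0+\ln(1/\eta)/(2\mu)$, apart from an event of vanishing probability. ∎

Near consensus the majority grows old and Lemma 1 no longer applies. The minority is then eliminated because it has difficulty converting old majority voters. To quantify this, put $B=\lceil\sqrt{s/\mu}\,\rceil$. Define the *capped process* by letting the plus voters use $p_{\tau\wedge B}$ in place of $p_\tau$. It lies below the original process.

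**Lemma 3.** *There are constants $c,C,\delta_0>0$, depending only on $\nu_s$, such that the following holds on every connected regular network with $\mu s\le c$. There is a function $\Phi$ of the configuration, changing by at most $C/N$ in any update, with $u/2\le\Phi\le C(u+\mu B)$. For the capped process,*

$$\mathcal L\Phi\le-c\min(\mu,\Phi/B)\qquad\text{whenever }\Phi\le\delta_0. \tag{17}$$

*Proof.* Give the plus voters the weights $y_i=h_{\tau_i\wedge(B+1)}$, and set $r_i=0$ for those with $\tau_i>B$. Equations (6) and (9) then hold for the capped process. Put $H=h_{B+1}$, so that $H-h_0\asymp\mu B$, and let $z_i=H-y_i\ge0$.

Let $a_i$ indicate that $i$ is a plus voter with $\tau_i>B$, and let $F=\langle a\,p_Bf\rangle$ be the rate per capita at which such voters flip. Let $J=1-u-\langle a\rangle$ be the density of the other plus voters. The averages $R_+$ and $R_-$ of the positive and negative parts of $r$ satisfy $R_+\ge\mu J$ and $R_-\le C\mu u$. Define

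$$K=\langle z\rangle,\qquad D=\langle H-\max(y,h_0)\rangle,\qquad \Theta=\langle a\,\mathcal Gz\rangle.$$

Then $0\le D\le K$, $0\le\Theta\le2sK$, and $2u\le K\le C(u+\mu BJ)$. Their drifts satisfy

$$\mathcal LK=R_--R_+,\qquad \mathcal LD\ge(H-h_0)F-R_+,\qquad \mathcal L\Theta\ge2u\langle a\rangle-2sR_+-C_0sF.$$

The first relation is (6). For the second, $D$ decreases only through the aging of plus voters, and each flip counted by $F$ increases it by $(H-h_0)/N$. For the third, (9) gives $\mathcal L(\mathcal Gz)_i=2u-(\mathcal Gr)_i$ when $a_i=1$. A change of $a_i$ is multiplied by the new value of $(\mathcal Gz)_i$, which lies in $[0,C_0s]$ for a suitable constant $C_0$. Only the flips counted by $F$ make this contribution negative.

Now set

$$\Phi=K-D/2-\alpha\Theta,\qquad \alpha=\frac{H-h_0}{2C_0s}\asymp\frac1B.$$

For small $\mu s$, the number $\alpha s$ is small and $\alpha/\mu$ is large. Hence $K/4\le\Phi\le K$, and the jumps of $\Phi$ are $O(1/N)$. The terms containing $F$ cancel, leaving

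$$\mathcal L\Phi\le-\mu J/4+C\mu u-2\alpha u(1-u-J).$$

Suppose $\Phi\le\delta_0$ with $\delta_0$ small, so that $u\le2\delta_0$. If $J\ge1/2$, the right side is at most $-\mu/16$. If $J<1/2$, it is at most $-(\mu J+\alpha u)/4\le-c\Phi/B$. ∎

**Lemma 4.** *Assume (2), and fix a small $\delta>0$. Uniformly over initial configurations with $|W|\ge1-\delta$,*

$$\mathbb P(T>C\sqrt\delta/\mu)\le C\sqrt\delta+o(1),$$

*where $C$ does not depend on $\delta$.*

*Proof.* By symmetry, assume $W\ge1-\delta$.

*Step 1: the density $u$ falls to $O(\delta)$.* Since $\mathcal LW\ge-C\mu$, Eq. (12) shows that $W_{\delta/\mu}\ge1-C_1\delta$ with probability $1-o(1)$, for a constant $C_1$. Suppose that $u>2C_1\delta$ throughout $[0,\delta/\mu]$. Apply Lemma 1 with $s\ll k\ll1/\mu$. At time $\delta/\mu$, all plus voters except a vanishing fraction of the population then have weight $1+o(1)$. This gives $W_{\delta/\mu}\le1-2C_1\delta+o_{\mathbb P}(1)$, a contradiction. So with probability $1-o(1)$, $u$ falls to $2C_1\delta$ by time $\delta/\mu$.

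*Step 2: the density $u$ falls to $2\Lambda^{-5}$.* Start the capped process from the configuration just reached. Initially $\Phi\le C\delta+o(1)$. Stop when $\Phi\le\eta:=\Lambda^{-5}$ or $\Phi>\delta_0$. Up to this time $\Phi$ is a supermartingale, so the second outcome has probability at most $C\delta+o(1)$.

The function $V(x)=x/\mu+B\ln(1+x/\eta)$ is increasing and concave. By (17), before stopping,

$$\mathcal LV(\Phi)\le V'(\Phi)\,\mathcal L\Phi\le-c.$$

Condition (2) gives $\mu B\ln\Lambda\to0$, so the expected duration is at most $(C\delta+o(1))/\mu$. Apart from an event of probability $C\sqrt\delta+o(1)$, the capped process thus reaches $u\le2\Lambda^{-5}$ within time $\sqrt\delta/\mu$. So does the original process, which lies above it.

*Step 3: fluctuations remove the rest.* Now compare with the process in which plus voters have no inertia at all. It also lies below the original one. Let $\chi_i$ indicate that $i$ is a minus voter, and redefine

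$$z_i=2\chi_i/p_{(\tau_i-1)\vee0},\qquad K=\langle z\rangle\asymp u.$$

The computation in (6) gives $\mathcal Lz=2(P-I)\chi+r'$ with $0\le r'\le C\mu\chi$. In particular $0\le\mathcal LK\le C\mu K$.

Let $\theta^*=\max_i\theta_i+2s$, let $Q'=\langle z\,\mathcal Gz\rangle$, and let $\Gamma'$ be the quadratic variation rate of $K$. Since $\mathcal G$ is positive semidefinite, its entries are at most $\theta^*/N$, so $0\le Q'\le\theta^*K^2$. As in (10), for small $K$,

$$\mathcal LQ'\le4K(u-1)+C\mu sK+\theta^*\Gamma'\le-2K+\theta^*\Gamma'.$$

Also $\mathcal L(K^2)\ge\Gamma'$. Therefore $\theta^*K^2-Q'$ takes values in $[0,\theta^*K^2]$ and has drift at least $2K$.

Starting from $K=k\in(0,\Lambda^{-2}]$, run the process until $K$ leaves $(k/2,2k)$, and call the exit value $k'$. Since $k\ge2/N$ and jumps are $O(1/N)$, we have $k'\le Ck$. By optional stopping, this round has expected duration at most $C\theta k$. Consequently $\mathbb Ek'\le k(1+C\Lambda k)=k(1+o(1))$. For $k'\notin(k/2,2k)$,

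$$\sqrt{k'}=\sqrt k+\frac{k'-k}{2\sqrt k}-\frac{(\sqrt{k'}-\sqrt k)^2}{2\sqrt k}\le\frac{23}{24}\sqrt k+\frac{k'-k}{2\sqrt k}.$$

Hence $\mathbb E\sqrt{k'}\le\frac{29}{30}\sqrt k$ for large $N$.

Repeat these rounds until $K=0$ or $K>\Lambda^{-2}$, starting from $K_0\le C\Lambda^{-5}$. The second outcome has probability at most $\Lambda\sqrt{K_0}=o(1)$. In each round $\theta k\le\sqrt k/\mu$. Summing a geometric series bounds the total expected duration by $C\sqrt{K_0}/\mu=o(1/\mu)$. When $K=0$, the original process is at consensus too. ∎

*Proof of Theorem 1.* By Lemma 4 and the strong Markov property,

$$0\le\mu(T-\zeta)\le C\sqrt\delta$$

with probability at least $1-C\sqrt\delta-o(1)$. Combine this with Lemma 2 and let $\delta\to0$ after $N\to\infty$. This gives the boundedness in probability in (a) and the limit (4).

It also shows that, for each $\eta>0$, $\mathbb P(T>(1+\eta)t_0)\to0$ uniformly over initial configurations. Restarting at multiples of $(1+\eta)t_0$ gives $\mathbb E\,T\le(1+\eta+o(1))t_0$, which proves (b). From the random start $T/t_0\to1$ in probability, which supplies the lower bound in (3). ∎

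*Proof of Theorem 2.* Take the function $\Phi$ of Lemma 3 for an isolated clique, whose mixing time is at most $\ln2$. Evaluate it on the initially positive clique, for the capped process on the whole network. For small $\mu$, its initial value is at most $C\mu B\le\delta_0/2$.

An update consults the other clique with probability $\phi$ and changes $\Phi$ by $O(1/N)$. The drift of $\Phi$ therefore differs from that in the isolated clique by $O(\phi)$. If $\mu/\phi$ is large enough, (17) gives $\mathcal L\Phi\le-c\mu$ for $\delta_0/2\le\Phi\le\delta_0$, and $\mathcal L\Phi\le C\mu$ below this band.

Put $\beta=c'\mu N$ with $c'$ small. Then

$$\mathcal Le^{\beta\Phi}\le e^{\beta\Phi}\big(\beta\,\mathcal L\Phi+C\beta^2/N\big).$$

This is nonpositive in the band and at most $C\beta\mu e^{\beta\delta_0/2}$ below it. By optional stopping, $\Phi$ exceeds $\delta_0$ by time $t$ with probability at most $(1+C\beta\mu t)e^{-\beta\delta_0/2}$. For $t=e^{\beta\delta_0/4}/\mu$ this is at most $Ce^{-c\mu N}$.

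As long as $\Phi\le\delta_0$, the clique has a plus majority in the capped process, and hence in the original one. The symmetric argument applies to the other clique. ∎

In summary, increasing inertia provably accelerates consensus on every homogeneous network of the class considered whose mixing time is small compared with its hitting time. In the range (2), the weighted magnetization is amplified at the rate $2\mu$, whatever the topology. The network only fixes the size $(2\mu\theta)^{-1/2}$ of the fluctuation being amplified. The resulting law (4) has the form familiar from the decay of an unstable state under weak noise [15].

Our results describe the descending part of the consensus-time curve and do not locate its minimum. In particular, they neither confirm nor exclude the faster scalings reported at the minimum in [4], namely the fitted exponents for $d\ge3$ and the logarithmic time on the fully connected network. Theorem 2 shows that any extension to $\mu s\gg1$ that holds for all initial states must use more about the network than its mixing and hitting times.
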